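# Spectral gap and exact degeneracies of the low-lying levels of a 1D supersymmetric fermionic chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the supersymmetric fermion chain of Fendley, Schoutens, and de Boer in its full Hilbert space, where Zhang, Sukeno, Ikeda, and Wei counted the zero-energy states. We extend their count from one level to a band of order $L$ levels. For long open and periodic chains of $L$ sites, we determine every level in this band and its exact degeneracy at each fermion number. In particular, we prove that the gap above the degenerate ground space is asymptotic to $3\sqrt3\pi/(4L)$, and we obtain it up to an error $O(L^{-3}\log L)$. The first excited level contains exactly $2L$ states on the periodic chain and at most eight in each open sector. The main tool is an exact identity for real Bethe roots, which gives finite-size energies without assuming conformal invariance or completeness of the Bethe ansatz.

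## I. Introduction

An extensive ground-state degeneracy is a characteristic sign of frustration. Its physical consequences also depend on the levels just above the ground space. Supersymmetry (SUSY) reduces the counting of zero-energy states to cohomology [1], but cohomology does not locate the positive levels.

The model of Fendley, Schoutens, and de Boer (FSD) [2] is defined by

$$
Q^\dagger=\sum_iP_{i-1}c_i^\dagger P_{i+1},\qquad H=\{Q,Q^\dagger\},\qquad P_i=1-n_i. \tag{1}
$$

On the periodic chain the sum runs over all $L$ sites. On the open chain the sites are $0,\dots,L-1$ and the sum runs over $1\le i\le L-2$. The conserved pair $(n_0,n_{L-1})$ then labels the boundary condition. States of positive energy form doublets with fermion numbers $f$ and $f+1$.

The model is usually studied in the *restricted* Hilbert space, where neighboring sites are never both occupied. Zhang, Sukeno, Ikeda, and Wei [3] removed this restriction. They showed that clusters of fermions form immobile walls, and that the ground-state degeneracy obeys $a_L=a_{L-1}+2a_{L-3}$ on open chains and a sixth-order recurrence on periodic chains. They asked whether a finite gap separates these states from the excitations. They also asked for a generating-function refinement by fermion number, like the refinement known for the Nicolai model [4].

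The restricted chain maps to an XXZ chain [5,6]. Its spectrum has been studied numerically and matched to a superconformal field theory [7,8], which predicts the leading constants found below. The finite-size energies of the XXZ chain were derived in Refs. [9–13] under assumptions on the Bethe roots. Rigorous results on root condensation and large-size asymptotics for periodic systems are given in Refs. [14,15].

To count excited states we need to separate levels whose spacing is of order $L^{-2}$, and to exclude all other states from the energy window. We are not aware of an earlier proof of either statement, or of the asymptotic gap of Eq. (1).

Let $x$ count sites and $y$ count fermions, and set

$$
D=1-xy-x^3y(1+y),\qquad X_j=x^{3j}y^{j-1}(1+y),
$$

$$
C_0=\frac{(1-xy)(1-x^3y)}{D},\qquad C_1=\frac{xy(1-x^3y)}{D}.
$$

**Table I.** Generating functions for the degeneracies.

| boundary condition | energy $0$ | energy $\varepsilon_j$ |
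|---|---|---|
| open $(0,0)$ | $x(1+x)(1-xy)/D$ | $X_jC_0^2$ |
| open $(0,1)$, $(1,0)$ | $x^2y(1+x)/D$ | $X_jC_0C_1$ |
| open $(1,1)$ | $x^2y^2(1+x+x^2+x^2y)/D$ | $X_jC_1^2$ |
| periodic | $-\dfrac{x\partial_xD}{D}+\dfrac{x+x^2y-x^3y}{1-x^3y}$ | $x\partial_x(xyX_jC_1)$ |

> **Result.** There are positive numbers $\varepsilon_j$, independent of $L$ and of the boundary condition, with
> $$\varepsilon_j=\frac{\sqrt3\,\pi}{4j+1}+O\!\left(\frac{\log j}{j^3}\right), \tag{2}$$
> for which the following holds. Fix $1<\lambda<3$ for an open chain, or $1<\lambda<3/2$ for the periodic chain, and let $L$ be sufficiently large. Then every eigenvalue of $H$ in the window
> $$0\le E\le\lambda\,\frac{3\sqrt3\,\pi}{4L} \tag{3}$$
> is $0$ or one of the $\varepsilon_j$. For each of these values in the window, the number of eigenstates with $f$ fermions is the coefficient of $x^Ly^f$ in Table I. The gap equals $\varepsilon_J$, with $J$ given in Table II.

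**Table II.** The first excited level, for large $L$.

| boundary condition | $J$ | degeneracy for $L\equiv0,1,2\pmod 3$ |
|---|---|---|
| open $(0,0)$ | $L/3$ if $L\equiv0$, otherwise $\lfloor L/3\rfloor-1$ | $2,\ 8,\ 8$ |
| open $(0,1)$, $(1,0)$ | $\lfloor (L-1)/3\rfloor$ | $2,\ 2,\ 2$ |
| open $(1,1)$ | $\lfloor (L-2)/3\rfloor$ | $4,\ 6,\ 2$ |
| periodic | $\lfloor (L-2)/3\rfloor$ | $2L,\ 2L,\ 2L$ |

The window contains $(1-1/\lambda)L/3+O(1)$ distinct levels. The zero-energy column of Table I holds for every $L\ge3$, and at $y=1$ it gives the recurrences of Ref. [3].

Section II proves the finite-size estimate. Section III treats open chains, Sec. IV treats the periodic chain, and Sec. V concludes. Appendix A identifies the Bethe states that we use.

## II. Bethe roots and finite-size energies

This section concerns an auxiliary XXZ chain. Only Lemmas 1 and 2 and Eq. (7) are needed later.

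### A. Bethe equations

Let $h_V$ be the Hamiltonian of hard-core bosons with hopping amplitude $-1$ and nearest-neighbor repulsion $V=2\cos\gamma$, where $\pi/3\le\gamma\le\pi/2$. We use two geometries.

- The *ring* has $M$ particles on $N$ sites, with $N-2M\ge2$.
- The *interval* has $m$ particles on sites $1,\dots,w-1+b$, with $w-2m\ge2$ and a potential $b\in\{0,1\}$ on both end sites.

Define

$$
p(u)=\frac1\pi\arctan\!\Big(\cot\frac\gamma2\,\tanh\frac u3\Big),\qquad
\theta(u)=\frac1\pi\arctan\!\Big(\cot\gamma\,\tanh\frac u3\Big),
$$

and let $k_j=2\pi p(u_j)$. For $\eta\in\{0,1\}$, the ring and interval equations are

$$
Np(u_j)-\sum_{i=1}^M\theta(u_j-u_i)=j-\frac{M+1}2+\eta(\delta_{jM}-\delta_{j1}), \tag{4}
$$

$$
2w\,p(u_j)-\sum_{i\ne j}\big[\theta(u_j-u_i)+\theta(u_j+u_i)\big]=j+\eta\,\delta_{jm}. \tag{5}
$$

A *solution* of Eq. (4) means real roots $u_1<\dots<u_M$ that are symmetric under $u\to-u$. A solution of Eq. (5) means real roots $0<u_1<\dots<u_m$. When $\eta=1$ we require $M\ge3$ or $m\ge1$, respectively.

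**Lemma 1.** *Let $\gamma=\pi/3$.*

*(a) Equation (4) with $\eta=0$ has a solution for which $-2\sum_j\cos k_j$ is the lowest eigenvalue of $h_1$ on the ring.*

*(b) Equation (5) has a solution, independent of $b$, for which $-2\sum_j\cos k_j$ is the lowest ($\eta=0$) or second-lowest ($\eta=1$) eigenvalue of $h_1$ on the interval.*

*All these eigenvalues are simple.*

Part (a) is due to Yang and Yang [16]. Appendix A proves both parts.

For the rest of the main text we set $\gamma=\pi/3$ and $\kappa=3\sqrt3\pi$. Then $p(\infty)=1/3$, $\theta(\infty)=1/6$, and

$$
p'(u)=\frac{3/\kappa}{2\cosh(2u/3)-1},\qquad K(u):=\theta'(u)=\frac{3/\kappa}{2\cosh(2u/3)+1}. \tag{6}
$$

It follows that $1+2\cos k_j=\kappa p'(u_j)$. Comparing derivatives also gives

$$
\theta(2u)=p(u)-\theta(u). \tag{7}
$$

**Lemma 2.** *For any solution of Eq. (4) with $d=N-2M\ge2$, let $\mathcal E=N-\sum_j(1+2\cos k_j)$. Then*

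$$
\frac{N\mathcal E}{\kappa}=\frac{d^2-1}{12}+2\eta+O\!\left(\frac{d^4}{N^2}\log\frac{eN}{d}\right), \tag{8}
$$

*with an absolute implied constant. There are also absolute constants $c>0$ and $N_0$ such that $\mathcal E\ge c\,d^2/N$ whenever $\eta=0$ and $N\ge N_0$.*

The next two subsections prove Lemma 2.

### B. An exact identity

Following Ref. [9], we compare the counting function $Z$ with the staircase $\nu$ of the roots:

$$
Z(u)=Np(u)-\sum_j\theta(u-u_j),\qquad \nu(u)=\frac12\sum_j\operatorname{sgn}(u-u_j),\qquad s=Z-\nu.
$$

The function $s$ is odd. Writing $\eta_j=\eta(\delta_{jM}-\delta_{j1})$, we have

$$
s(u_j\pm0)=\eta_j\mp\tfrac12,\qquad s(\pm\infty)=\pm d/3. \tag{9}
$$

Let $\zeta=2\cosh(\pi\omega/2)$. The Fourier transforms of $p'$ and $K$ are $\zeta/(\zeta^2-1)$ and $1/(\zeta^2-1)$. The functions

$$
\rho(u)=\frac1{2\pi\cosh u},\qquad R(u)=(\rho*\rho)(u)=\frac{u}{2\pi^2\sinh u}
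$$

have transforms $1/\zeta$ and $1/\zeta^2$. Therefore

$$
\rho+K*\rho=p',\qquad R+K*R=K,\qquad \int R=\frac14,\qquad \int\rho\,p'=K(0)=\frac1\kappa .
$$

Solving $Z=Np-K*(Z-s)$ for $Z$ gives

$$
Z(u)=N\int_0^u\rho+(R*s)(u). \tag{10}
$$

Thus $s-R*s$ is increasing on each of the intervals into which the roots divide the line. Comparison with the endpoint values in Eq. (9) gives $\|s\|_\infty\le\max(3/2,d/3)+\frac12\|s\|_\infty$. Hence

$$
\|s\|_\infty\le2d. \tag{11}
$$

Next, $\sum_jK(u-u_j)=Np'-Z'$, so

$$
\sum_jp'(u_j)=\int\rho\,d\nu+\int\rho\,(Np'-Z')\,du=\frac N\kappa-\int\rho\,ds.
$$

An integration by parts yields

$$
\mathcal E=\kappa\int\rho(u)\,s(u)\tanh u\,du. \tag{12}
$$

We now insert $N\rho=Z'-R'*s$ and evaluate the two terms. Put $\phi=s/\cosh u$.

Away from the roots, $(s^2/2)'=sZ'$. At $u_j$, the function $s^2/2$ jumps by $-\eta_j$. Therefore

$$
\int sZ'\tanh u\,du=\frac{d^2}9+2\eta\tanh u_M-\frac12\int\phi^2 .
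$$

In the second term we use the oddness of $R'$, as in the dilogarithm method of Refs. [12,13]. Note that

$$
(\tanh u-\tanh v)R'(u-v)=-\frac{G(u-v)}{\cosh u\cosh v},\qquad G(u)=\frac{u\coth u-1}{2\pi^2}.
$$

Restrict $u$ to $[-U,U]$ in $\iint\tanh u\;s(u)R'(u-v)s(v)$, and symmetrize the part with $|v|\le U$. As $U\to\infty$, each of the two remaining parts tends to $(d/3)^2\int_0^\infty R=d^2/72$. Thus

$$
\int s\,(R'*s)\tanh u\,du=\frac{d^2}{36}-\frac12\iint G(u-v)\phi(u)\phi(v)\,du\,dv.
$$

Subtracting gives the exact identity

$$
\frac{N\mathcal E}\kappa=\frac{d^2}{12}+2\eta\tanh u_M-\frac12\int\phi^2+\frac12\iint G(u-v)\phi(u)\phi(v)\,du\,dv. \tag{13}
$$

### C. Error bounds

Fix a large absolute constant $A$. If $N\le Ad$, all terms on the right of Eq. (13) are $O(d^2)$, and Eq. (8) follows. Otherwise define $\Lambda>0$ by $\cosh\Lambda=N/(Ad)$.

Since $\int_\Lambda^\infty\rho\ge\rho(\Lambda)$, Eqs. (10) and (11) give, for $u\le\Lambda$,

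$$
Z(u)\le\frac N4-\frac{Ad}{2\pi}+\frac d2<\frac{M-1}2 .
$$

Hence $u_M=-u_1>\Lambda$, and $1-\tanh u_M=O(d^2/N^2)$.

Equation (10) also gives $Z'\cosh u=N/2\pi+(R'*s)\cosh u$. The last term and its first two derivatives are $O(d\cosh u)$. For large $A$, the function $\chi=1/(Z'\cosh u)$ therefore satisfies

$$
\chi=O(1/N),\qquad \chi',\chi''=O(d\cosh u/N^2)=O(1/N)\qquad(|u|\le\Lambda). \tag{14}
$$

On $[-\Lambda,\Lambda]$ every jump of $s$ goes from $1/2$ to $-1/2$. The functions

$$
\beta_2=\frac{s^2}2,\qquad \beta_3=\frac{s^3}3-\frac s{12},\qquad \beta_4=\frac{s^4}{12}-\frac{s^2}{24}
$$

are therefore continuous there. They satisfy $\beta_n=O(d^n)$ and

$$
\beta_2'=sZ',\qquad \beta_3'=(s^2-\tfrac1{12})Z',\qquad \beta_4'=\beta_3Z'.
$$

**The single integral.** Let $\chi_1=\chi(\chi'-\chi\tanh u)$, so that $\chi_1,\chi_1'=O(N^{-2})$. Two integrations by parts give

$$
\int_{-\Lambda}^{\Lambda}\frac{s^2-\frac1{12}}{\cosh^2u}\,du
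=\Big[\frac{\beta_3\chi}{\cosh u}-\beta_4\chi_1\Big]_{-\Lambda}^{\Lambda}+\int_{-\Lambda}^{\Lambda}\beta_4\chi_1'\,du
=O\!\Big(\frac{d^4(1+\Lambda)}{N^2}\Big).
$$

The region $|u|>\Lambda$ contributes $O(d^4/N^2)$. Thus $\frac12\int\phi^2=\frac1{12}$ up to the error in Eq. (8).

**The double integral.** Let $\Phi(u)=\int_{-\infty}^u\phi$. Since $\phi$ is odd, $\Phi=O(de^{-|u|})$. On $[-\Lambda,\Lambda]$ we have $\phi=\beta_2'\chi$. One integration by parts and Eq. (14) then give $\Phi=O(d^2/N)$ on this interval. Hence $\|\Phi\|_2^2=O(d^4(1+\Lambda)/N^2)$.

The double integral equals $-\iint G''(u-v)\Phi(u)\Phi(v)$. Its modulus is at most $\|G''\|_1\|\Phi\|_2^2$, and $G''$ is integrable. This proves Eq. (8).

**The uniform lower bound.** Let $\eta=0$. For a small fixed $\xi>0$, Eq. (8) gives $\mathcal E\ge cd^2/N$ when $d\le\xi N$. It remains to treat $d>\xi N$.

Write $s=s_1+s_2$, where $s_1$ is $s$ truncated to $[-\frac12,\frac12]$. By Eq. (9), $s_2$ has no jumps. It is Lipschitz, $s_2(0)=0$, and $s_2'$ equals $Z'$ or $0$ almost everywhere.

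Let $\mu=\sup\max(-Z',0)$, which is finite. From $Z'=N\rho+R'*s_1+R*s_2'$ we get $\mu\le R(0)+\mu/4$, so $\mu<1$. Therefore $s(u)\ge-\frac12-u$ for $u\ge0$.

The definition of $s$ also gives $s(u)\ge d/3-N[\frac13-p(u)]$. This exceeds $\xi N/6$ beyond a point that depends only on $\xi$. Since the integrand in Eq. (12) is even, the two bounds give $\mathcal E\ge c_\xi N-O(1)$ with $c_\xi>0$. This completes the proof of Lemma 2. ∎

## III. Open boundary conditions

### A. Restricted Hilbert space

A *segment* of length $\ell$ is a restricted open chain of $\ell$ sites whose end sites are empty. Denote its Hamiltonian by $H_\ell$. We use the following known fact [3, Sec. III A]. If $3\mid\ell$, there is no zero-energy state. Otherwise there is exactly one, with $\lfloor\ell/3\rfloor$ fermions.

**Lemma 3.** *For $\ell=3j$, the Hamiltonian $H_\ell$ has two eigenstates with fermion numbers $j-1$ and $j$ and a common energy $\varepsilon_j$ satisfying Eq. (2). Apart from this doublet, every positive eigenvalue of $H_\ell$ is at least $(3-o(1))\kappa/(4\ell)$ as $\ell\to\infty$, for all residues of $\ell$ modulo $3$.*

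*Proof.* In the sector with $f$ fermions, the diagonal part of $H_\ell$ is

$$
\ell-2-2f+n_1+n_{\ell-2}+\sum_in_{i-1}n_{i+1}.
$$

Each allowed hop has amplitude $+1$, which becomes $-1$ under $c_i\to(-1)^ic_i$. As in Refs. [5,6], shift the $r$th fermion $r-1$ sites to the left. This identifies $H_\ell$ with $\ell-2-2f+h_1$ for $f$ particles on $\ell-1-f$ sites, with $b=1$. A particle–hole transformation turns $b=1$ into $b=0$ and adds a constant. We obtain

$$
H_\ell\cong w-1-m+h_1,\qquad
(w,m,b)=\begin{cases}(\ell-1-f,\;f,\;1),&3f\le\ell-2,\\[2pt](\ell-f,\;\ell-1-2f,\;0),&3f\ge\ell-1.\end{cases} \tag{15}
$$

In both cases

$$
d:=2(w-2m)-1=|2\ell-3-6f|,
$$

and Lemma 1(b) applies when $d\ge3$.

Complete the sum in Eq. (5) with its $i=j$ term and use Eq. (7). The numbers $0,\pm u_1,\dots,\pm u_m$ then solve Eq. (4), with the same $\eta$ and with

$$
N=2w+1,\qquad M=2m+1,\qquad N-2M=d.
$$

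The corresponding energy of the segment is

$$
w-1-\sum_{j=1}^m(1+2\cos k_j)=\frac{\mathcal E}2 .
$$

Equation (15) gives $\ell\le N\le2\ell+1$ and $N=4\ell/3+O(d)$. For fixed $d\ge3$, Lemma 2 therefore gives the two lowest energies of the sector as

$$
\frac{\kappa}{4\ell}\left(\frac{d^2-1}8+3\eta+o(1)\right),\qquad \eta=0,1. \tag{16}
$$

By the uniform bound in Lemma 2, all sectors with $d$ above a fixed constant lie above $\kappa/\ell$ for large $\ell$. Equation (16) covers the finitely many other values $d\ge3$.

Suppose $3\nmid\ell$. Exactly one sector has $d=1$, and all others have $d\ge5$. By SUSY, each positive eigenvalue occurs in two sectors, and so in one with $d\ge5$. The bound follows.

Suppose $\ell=3j$. The sectors $f=j-1$ and $f=j$ have $d=3$, and all others have $d\ge9$. Both sectors with $d=3$ have $(w,m)=(2j,j-1)$. By Lemma 1, their lowest eigenvalues are simple and equal, and we call this value $\varepsilon_j$. Equation (8) with $N=4j+1$ gives Eq. (2). The next eigenvalue in either sector is $(4+o(1))\kappa/(4\ell)$, by Eq. (16). ∎

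For example, $\ell=6$ gives $(w,m)=(4,1)$ and $k_1=\pi/4$. Thus $\varepsilon_2=2-\sqrt2\approx0.586$, while the leading term of Eq. (2) is approximately $0.605$.

### B. Unrestricted Hilbert space: (0,0) sector

We recall the decomposition of Ref. [3]. A *wall* is a maximal run of occupied sites that has length at least two or contains an end of the open chain. The operators $n_in_{i+1}$, $n_0$ and $n_{L-1}$ commute with $Q$, so walls are conserved. Their complement is a union of segments. The supercharges of different segments anticommute, and $H$ is the sum of the segment Hamiltonians.

Consider a product of segment eigenstates with positive total energy in the window (3), where $\lambda<3$. Segments of bounded length have positive eigenvalues bounded away from zero. The length of every excited segment must therefore diverge with $L$.

By Lemma 3, two excited segments would have energy at least

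$$
(1-o(1))\frac\kappa4\Big(\frac1{\ell_1}+\frac1{\ell_2}\Big)\ge(4-o(1))\frac{\kappa}{4L}.
$$

A single segment excited outside its doublet has energy at least $(3-o(1))\kappa/(4L)$. Both values lie above the window.

It follows that **exactly one segment is excited, its length is $3j$, and it occupies the doublet of energy $\varepsilon_j$.** By Eq. (2), $\varepsilon_j-\varepsilon_{j+1}\sim\sqrt3\pi/(4j^2)$. For large $L$, different values of $j$ in the window thus give different levels. This argument applies to every boundary condition, including periodic sectors with at least one wall.

We now count these states. The weights of a zero-energy segment and of an interior wall are

$$
S=\frac{x+x^2}{1-x^3y},\qquad W=\frac{x^2y^2}{1-xy}.
$$

They satisfy

$$
1-SW=\frac{D}{(1-xy)(1-x^3y)}. \tag{17}
$$

In the $(0,0)$ sector, segments and walls alternate, with a segment at each end. The zero-energy states are counted by

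$$
g_{00}=\frac S{1-SW}=\frac{x(1+x)(1-xy)}D .
$$

An excited segment has weight $X_j$. On each side of it lies a possibly empty sequence of wall–segment pairs, of weight $1/(1-SW)=C_0$. The level $\varepsilon_j$ is therefore counted by $X_jC_0^2$.

The first excited level has the largest $j$ for which the coefficient of $x^L$ is nonzero. At $y=1$,

$$
C_0^2=1+2x^3+4x^4+4x^5+\cdots,
$$

which gives the first row of Table II.

### C. Other open boundary conditions

An occupied end adds a boundary wall of any positive length, with weight $W_1=xy/(1-xy)$. Including the completely filled chain, we find

$$
g_{10}=g_{01}=W_1g_{00},\qquad g_{11}=W_1^2g_{00}+W.
$$

These simplify to the entries of Table I. Their common denominator is $D$, so in every open sector the number of zero-energy states with $f$ fermions obeys

$$
a_{L,f}=a_{L-1,f-1}+a_{L-3,f-1}+a_{L-3,f-2}\qquad(L\ge5). \tag{18}
$$

For the excited levels, each occupied end replaces a factor $C_0$ by $W_1C_0=C_1$. At $y=1$,

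$$
C_0C_1=x+x^2+x^3+\cdots,\qquad C_1^2=x^2+2x^3+3x^4+\cdots.
$$

These expansions give the remaining open rows of Table II.

## IV. Periodic boundary condition

The only sector not covered by Sec. III B is the one without walls. We show that its positive energies lie above the window.

At fermion number $f$, the diagonal part of $H$ is $L-2f+\sum_in_{i-1}n_{i+1}$, and the hopping amplitudes are $\pm1$. Let $H^-$ be the matrix obtained by setting all of them to $-1$. Since $\langle\psi,H\psi\rangle\ge\langle|\psi|,H^-|\psi|\rangle$, the lowest eigenvalue of $H^-$ is a lower bound for $H$.

Delete one empty site between each pair of cyclically consecutive fermions. This gives $f$ particles on a ring of $N=L-f$ sites, up to translation, and it preserves the allowed hops. The positive ground state of $h_1$ on this ring is translation invariant. It therefore defines a positive eigenvector of $H^-$, which must belong to the lowest eigenvalue.

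If $2f>N$, apply a particle–hole transformation. With $M=\min(f,N-f)$, the lowest eigenvalue of $H^-$ is then that of $N-M+h_1$ with $M$ particles. Here $d=N-2M=|L-3f|$. For $d\ge2$, this eigenvalue equals $\mathcal E$ by Lemma 1(a).

Exactly one value of $f$ has $d\le1$. By SUSY, every positive eigenvalue of $H$ occurs in a sector with $d\ge2$. We have $L/2\le N\le L$ and $N=2L/3+O(d)$. For fixed $d$, Lemma 2 gives

$$
\mathcal E=\frac\kappa{4L}\Big(\frac{d^2-1}2+o(1)\Big),
$$

and its uniform bound handles large $d$. Every positive energy without walls is thus at least $(3/2-o(1))\kappa/(4L)$, as required.

We turn to the count. Configurations with $r\ge1$ wall–segment pairs have weight $x\partial_x(SW)^r/r$. The completely filled ring contributes $xy/(1-xy)$. Without walls, there are two zero-energy states if $3\mid L$ and one otherwise, all with $f=\lfloor(L+1)/3\rfloor$ [2]. Hence

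$$
g_p=-x\partial_x\log(1-SW)+\frac{xy}{1-xy}+\frac{x+x^2y+2x^3y}{1-x^3y}.
$$

Equation (17) reduces this to the entry in Table I. At $y=1$, its coefficients from $L=4$ onward are $10,12,24,44,66,114,\dots$, in agreement with Ref. [3].

For the level $\varepsilon_j$, the excited segment can start at any of the $L$ sites. Its complement begins and ends with a wall, and has weight $W/(1-SW)=xyC_1$. The generating function is therefore $x\partial_x(xyX_jC_1)$.

At $y=1$ we have $xC_1=x^2+x^3+x^4+\cdots$. Thus $J=\lfloor(L-2)/3\rfloor$, and the first excited level contains $2L$ states. This completes the proof of the Result.

## V. Conclusion

We have determined the complete low-lying spectrum of the unrestricted FSD chain in the window (3), with exact degeneracies at each fermion number. This answers the questions of Ref. [3] on the gap and on the fermion-number refinement. The chain is gapless. Its lowest excitations come from one long segment whose length is a multiple of three, and which therefore has no zero-energy state.

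We have not made explicit how large $L$ must be. Enlarging the window would require control of further segment levels and, on the ring, of excited states without walls.

## Appendix A: Identification of the Bethe states

We prove Lemma 1 by continuation from $V=0$, following the strategy of Ref. [16]. The case without particles is trivial.

### 1. Simplicity of the eigenvalues

For $0\le V\le1$, the Perron–Frobenius theorem shows that the lowest eigenvalue $e_0$ of $h_V$ is simple, with an eigenvector $\psi>0$. We show that on the interval the second eigenvalue $e_1$ is also simple. The argument builds on the link between monotone Markov chains and increasing eigenfunctions [17].

Identify a configuration $z_1<\dots<z_m$ with the Young diagram of row lengths $z_i-i$ inside a fixed rectangle. A hop adds or removes one cell. Call a nonnegative function $F$ *log-supermodular* if

$$
F(z\vee z')F(z\wedge z')\ge F(z)F(z'),
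$$

where $\vee$ and $\wedge$ denote the coordinatewise maximum and minimum. Products preserve this property. By the four functions theorem [18], so does summation over one factor of a product of finite distributive lattices.

Let $U(z)$ be the diagonal part of $h_V$. It is a sum of one-particle terms and convex functions of the gaps $z_{i+1}-z_i\ge1$. Hence $e^{-tU}$ is log-supermodular for $t\ge0$. For $0\le t\le1$, so is $q_t(i,j)=\delta_{ij}+t\,\delta_{|i-j|,1}$. The kernel

$$
e^{-tU(z)}\prod_iq_t(z_i,z_i')=(1-th_V)_{zz'}+O(t^2)
$$

therefore preserves log-supermodularity. Taking limits of its powers shows that $e^{-th_V}$ does too. Applying $e^{-t(h_V-e_0)}$ to the constant function and letting $t\to\infty$, we conclude that $\psi$ is log-supermodular.

The operator $\mathcal G=-\psi^{-1}(h_V-e_0)\psi$ generates a Markov chain with hopping rates $\psi(z')/\psi(z)$. For an edge $(z,z')$, where $z'=z+c$ has one extra cell, let $\nabla F(z,z')=F(z')-F(z)$. We group the terms of $\nabla\mathcal GF(z,z')$ by the cell that is changed.

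- The cell $c$ contributes a multiple of $\nabla F(z,z')$.

- Suppose $c'\ne c$ is added, at rate $r$ from $z$ and rate $r'$ from $z'$. A forbidden move has rate zero. If the move is allowed from $z$, it is allowed from $z'$, and log-supermodularity gives $r'\ge r$. The contribution is
$$(r'-r)\nabla F(z',z'+c')+r\big[\nabla F(z+c',z'+c')-\nabla F(z,z')\big].$$

- If $c'\ne c$ is removed, then likewise $r\ge r'$. The contribution is
$$(r-r')\nabla F(z-c',z)+r'\big[\nabla F(z-c',z'-c')-\nabla F(z,z')\big].$$

Thus $\nabla\mathcal G=\mathcal G_1\nabla$, where $\mathcal G_1$ is a matrix indexed by edges with nonnegative off-diagonal entries.

This matrix is irreducible. The diagrams to which $c$ can be added form an order interval, so the bracketed terms connect all edges with the same cell $c$. Suppose next that $c'$ covers $c$ in the rectangle, and let $z'$ consist of all cells that strictly precede $c'$. Then the edges $(z'-c,z')$ and $(z',z'+c')$ are linked in both directions.

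The eigenvalue of $\mathcal G_1$ with largest real part is therefore simple. The range of $\nabla$ is invariant and contains a positive vector, namely the gradient of the number of cells. It thus contains the Perron–Frobenius eigenvector of $\mathcal G_1$. On this range, $\mathcal G_1$ is similar to $\mathcal G$ acting modulo constants, whose largest eigenvalue is $e_0-e_1$. Hence $e_1$ is simple.

### 2. Bethe vectors

We recall the coordinate Bethe ansatz [11,16]. Let

$$
B(k,k')=2\cos\frac{k+k'}2+Ve^{i(k-k')/2}.
$$

For $k=2\pi p(u)$ and $k'=2\pi p(u')$, the number $B(k,k')$ is nonzero and has argument $\pi\theta(u-u')$. Define

$$
\Psi_{\rm ring}(z)=\sum_q\operatorname{sgn}(q)\prod_{i<j}B(q_i,q_j)\;e^{i\sum_jq_jz_j},
$$

$$
\Psi_{\rm int}(z)=\sum_q\operatorname{sgn}(q)\prod_{i<j}B(q_i,q_j)B(-q_i,q_j)\;e^{i\sum_jq_j(z_j-b/2)}.
$$

Here $q$ runs over permutations of the momenta in the first sum, and over signed permutations in the second. The sign is the determinant of the corresponding matrix.

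Pairing terms related by an adjacent transposition gives the contact condition

$$
\Psi(\dots,i,i,\dots)+\Psi(\dots,i+1,i+1,\dots)+V\Psi(\dots,i,i+1,\dots)=0.
$$

Equation (4) gives $\Psi_{\rm ring}(z_1,\dots,z_M)=\Psi_{\rm ring}(z_2,\dots,z_M,z_1+N)$. The function $\Psi_{\rm int}$ is odd in $z_1-b/2$, and Eq. (5) makes it odd in $z_m-b/2-w$. These are the required boundary conditions. In both cases $h_V\Psi=-2\sum_j\cos k_j\,\Psi$.

### 3. Continuation

On the ring we take $\eta=0$. Use the coordinates $T_j=\tanh(u_j/3)$ and $\tau=\cot(\gamma/2)$, in which $k_j=2\arctan(\tau T_j)$.

**The starting point.** At $\tau=1$ we have $\theta=0$, and the equations fix the momenta uniquely, with $|k_j|\le\pi/2$. The vector $\Psi$ is a nonzero multiple of a Slater determinant. On the ring it is proportional to $\prod_{i<j}\sin[\pi(z_j-z_i)/N]>0$, so it is the ground state. On the interval the one-particle momenta are the positive multiples of $\pi/w$, so $\Psi$ has eigenvalue $e_\eta$.

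The Jacobian of the equations in the $T_j$ is diagonal and invertible at this point. The solution therefore continues analytically to $\tau$ near $1$.

The starting point has $|T_j|<1$ except when $\eta=1$ and $w=2m+2$, in which case $T_m=1$. The equations are still analytic there. At $T_m=1$, the left side of the last equation equals $m+3-4\gamma/\pi$, which exceeds $m+1$ for $\gamma<\pi/2$. This left side increases with $T_m$ near the starting point. Hence the branch has $T_m<1$ for $\tau$ slightly above $1$.

**The global curve.** Up to positive factors,

$$
e^{i\pi p(u_j)}\propto1+i\tau T_j,\qquad
e^{i\pi\theta(u_j\mp u_i)}\propto2\tau(1\mp T_iT_j)+i(\tau^2-1)(T_j\mp T_i).
$$

Modulo integers, the Bethe equations are thus real polynomial equations. The starting point is a smooth point of their complex solution set, and lies on a unique irreducible component. This component is a curve defined over $\mathbb R$.

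The real points of its smooth projective model form disjoint analytic circles. The starting point has exactly one preimage. Parametrize the circle through it analytically by $t$, with $\tau$ increasing at $t=0$. On the ring, the roots are symmetric near $t=0$ by local uniqueness, and hence for all $t$ by analyticity.

Follow the circle while $1<\tau<\sqrt3$ and the roots are finite, strictly ordered and, on the interval, positive. By continuity, the integers in Eqs. (4) and (5) do not change. Just before the circle closes, $\tau<1$. There is therefore a first exit time $t_*$ before it closes.

We cannot have $\tau(t_*)=1$. In that case $\theta\to0$ uniformly, and the curve would have returned to its starting point. So $\alpha:=\gamma(t_*)/\pi<1/2$.

Suppose that exactly $r\ge1$ roots tend to $+\infty$ at $t_*$. Sum their equations. The terms $\theta(u_j-u_i)$ among these roots cancel, and the limit gives

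$$
N=2(M-r)\quad\text{(ring)},\qquad (1-\alpha)(w-2m+r+1)=1+\frac\eta r\quad\text{(interval)}.
$$

The first relation contradicts $N>2M$. In the second, the left side exceeds $2$ and the right side is at most $2$. Escape to $-\infty$ is excluded by symmetry on the ring and by positivity on the interval.

Two roots cannot collide, because their equations would have equal left sides and different right sides. On the interval $u_1$ cannot reach $0$, because the left side of its equation would vanish. The only remaining possibility is $\tau(t_*)=\sqrt3$, that is, $V=1$.

**The eigenvalue.** The vector $\Psi(t)$ is analytic on $[0,t_*]$ and nonzero at $t=0$, so it vanishes at only finitely many points. By continuity, $-2\sum_j\cos k_j(t)$ is an eigenvalue of $h_{V(t)}$ for every $t\in[0,t_*]$. It starts at $e_\eta$, which is simple throughout, so it equals $e_\eta$ at $t_*$. The curve does not depend on $b$. This proves Lemma 1. ∎
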